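\documentclass[]{amsart}
\usepackage{amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\real}{{\bf R}}
\newcommand{\cc}{{\bf C}}
\newcommand{\dd}{\textup{d}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Ideal boundaries and dressing orbits]
{Ideal boundaries, dressing orbits and Hilbert's theorem in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It is conjectured that hyperbolic space has no isometric immersion with flat normal bundle into a space form of larger curvature. We prove this, in every dimension and codimension, for all solutions of the structure equations that are obtained by dressing from a reducible solution. The seed may contain arbitrary functions, with no growth or decay condition. The proof uses the associated spacelike submanifolds of pseudo-Riemannian hyperbolic space. Completeness forces their ideal boundaries to be almost round, whereas a Phragm\'en--Lindel\"of argument in the spectral parameter forces them to be joins. The general conjecture remains open. We also show that hyperbolic space has global orthogonal coordinates with bounded metric coefficients, so that the known obstruction in the non-simply connected case does not extend to it.
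\end{abstract}

\keywords{Isometric immersions, space forms, loop groups, dressing}
\subjclass[2020]{Primary 53C42, 37K25; Secondary 53C50}

\maketitle

\section{Introduction}

Hilbert \cite{hilbert} proved that the hyperbolic plane cannot be isometrically immersed in Euclidean $3$-space. Let $H^m$ be hyperbolic space of curvature $-1$, with $m\ge 2$, and let $Q^{m+k}_\kappa$ be the simply connected space form of curvature $\kappa>-1$. Local isometric immersions of $H^m$ into $Q^{m+k}_\kappa$ exist exactly when $k\ge m-1$, and for $k=m-1$ their normal bundle is flat \cite{moore}. They are governed by an integrable system, which for $k=m-1$ is the generalised sine-Gordon equation \cite{aminov}, \cite{tt}, \cite{fp}. The generalised Hilbert conjecture says that there is no global immersion when $k=m-1$. Its strong form says that there is none with flat normal bundle for any $k$ (see \cite{b2}, \cite{b3}).

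After work of Xavier \cite{xavier} and Pedit \cite{pedit}, Nikolayevsky \cite{nik} excluded all complete hyperbolic manifolds other than $H^m$ itself. For $H^m$, Dajczer, Onti and Vlachos \cite{dov} showed that the second fundamental form would have to grow exponentially.

\subsection{Dressing orbits}
Soliton theory supplies many candidates for a counterexample. One starts from a simple solution of the structure equations, usually degenerate, and applies dressing transformations. Brander \cite{b4} constructed a loop group action of this kind which preserves the class of globally defined solutions. The question is whether a solution so obtained can be a complete immersion. We show that it cannot when the seed is reducible.

\begin{theorem}\label{main}
Let $m\ge2$, $\kappa>-1$, and let $k$ be arbitrary. No isometric immersion $H^m\to Q^{m+k}_\kappa$ with flat normal bundle has an extended frame which is a dressing of a reducible frame.
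\end{theorem}

The terms are defined in Section \ref{frames}. The reducible frames include the vacuum and, more generally, the direct sum of any solution in fewer variables with any curved flat in the remaining ones. The dressings include the action of \cite{b4}, all dressings by rational loops, and all finite compositions of these. Nothing is assumed about the seed at infinity.

\subsection{The ideal boundary}
Brander \cite[Theorem 3.2]{b1} observed that a single extended frame gives constant curvature immersions for three ranges of the spectral parameter $\lambda$. The target is a sphere for imaginary $\lambda$, a hyperbolic space for $|\lambda|=1$, and the pseudo-Riemannian hyperbolic space $H^{m+k}_k$ for real $\lambda$. He concluded that the three existence problems are equivalent.

Our proof uses the three families together. For real $\lambda$, a complete immersion is an entire Lipschitz graph, and so has a boundary at infinity. In Section \ref{boundary} we show that this boundary tends to a round sphere as $\lambda\to1$, and deduce that it is not a join (Theorem \ref{nojoin}). In Section \ref{orbits}, the other two families give bounds along the edge of a domain in the $\lambda$-plane. For a dressing of a reducible frame these bounds pass to real $\lambda$, and show that the boundary is a join.

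Theorem \ref{main} does not settle the conjecture, since a general solution need not lie in one of these orbits. Section \ref{examples} shows that two more direct approaches to the strong form cannot succeed.

%*****************************
\section{Extended frames}\label{frames}

\subsection{The loop group formulation}
We recall the construction of Ferus and Pedit \cite{fp}, in the real form used in \cite{b1}; for $\kappa=0$ see \cite{br}. Take an isometric immersion with flat normal bundle of a manifold $M^m$ of curvature $-1$ into $Q^{m+k}_\kappa$. Choose an orthonormal tangent frame, with dual coframe $\theta$ (a column) and connection form $\omega$, and a parallel orthonormal normal frame. On $H^m$ these choices can be made globally. Write the second fundamental form as $\sqrt{1+\kappa}\,\beta$, where $\beta$ is an $m\times k$ matrix of $1$-forms. The structure equations are
\begin{equation}\label{structure}
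\begin{gathered}
\dd\omega+\omega\wedge\omega=-\theta\wedge\theta^t=\beta\wedge\beta^t,\\
\dd\theta+\omega\wedge\theta=0,\qquad \dd\beta+\omega\wedge\beta=0,\qquad
\theta^t\wedge\beta=0,\qquad \beta^t\wedge\beta=0.
\end{gathered}
\end{equation}
They do not involve $\kappa$. For $\lambda\in\cc^*$ put
\[
A_\lambda=\begin{bmatrix}\omega&\alpha\theta&\delta\beta\\ \alpha\theta^t&0&0\\ \delta\beta^t&0&0\end{bmatrix},
\qquad \alpha=\frac{\lambda+\lambda^{-1}}2,\qquad \delta=\frac{\lambda-\lambda^{-1}}2 .
\]
Since $\alpha^2-\delta^2=1$, the equations (\ref{structure}) give $\dd A_\lambda+A_\lambda\wedge A_\lambda=0$.

Let $V=\real^m\oplus\real^{k+1}$ carry the bilinear form $\ip{\cdot}{\cdot}$ with matrix $J=\textup{diag}(I_m,-I_{k+1})$. We extend this form complex bilinearly, and let $G$ be its complex orthogonal group. The symbols $|\cdot|$ and $\|\cdot\|$ denote the standard Hermitian norm and the corresponding operator norm.

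An \emph{extended frame} on a simply connected manifold $M$ is a solution $F_\lambda:M\to G$ of
\[
F_\lambda^{-1}\dd F_\lambda=A_\lambda,\qquad F_\lambda(o)=I,
\]
where $o$ is a base point and $(\omega,\theta,\beta)$ is any solution of (\ref{structure}). Here $\theta$ need not be a coframe. The frame is holomorphic in $\lambda\in\cc^*$, and real for real $\lambda$. Let
\[
f^\lambda=F_\lambda E,
\]
where $E$ is the $(m+1)$'th standard basis vector. For real $\lambda$, this is a map into
\[
H^{m+k}_k=\{\xi\in V:\ip\xi\xi=-1\},
\]
with induced metric $\alpha^2\theta^t\theta$.

\subsection{Some terminology}
A \emph{splitting} is a real self-adjoint projection $\Pi$ of $V$ whose image and kernel both contain a vector $\xi$ with $\ip\xi\xi>0$. An extended frame is \emph{reducible} if all its values commute with some fixed splitting.

\begin{example}
Write $m=m_1+m_2$ with $m_1,m_2\ge1$. Let $(\omega_1,\theta_1,\beta_1)$ be any solution of (\ref{structure}) in dimension $m_1$. Let $(\omega_2,0,\beta_2)$ be any solution in dimension $m_2$ with vanishing coframe, that is, a curved flat in a real Grassmannian. Then
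\[
\omega=\omega_1\oplus\omega_2,\qquad \theta=(\theta_1,0),\qquad \beta=\beta_1\oplus\beta_2
\]
has a reducible frame. When $m_2=1$ one can take $\beta_2=n(t)\,\dd t$ for an arbitrary smooth row vector $n(t)$. The vacuum is the case of one-dimensional blocks with constant coefficients.
\end{example}

Let
\[
D=\{\lambda\in\cc:\ \textup{Re}\,\lambda>0,\ |\lambda|>1\}.
\]

\begin{definition}\label{dressing}
An extended frame $F$ is a \emph{dressing} of an extended frame $F'$ on the same manifold if
\[
F_\lambda(x)=g(\lambda)\,F'_\lambda(x)\,h(x,\lambda),
\]
where $g$ and each $h(x,\cdot)$ are meromorphic maps $D\to G$, real for real $\lambda$, with the following property. There is a bounded holomorphic function $b\not\equiv0$ on $D$, independent of $x$, such that $b\,h(x,\cdot)$ is bounded on $D$ for each $x$.
\end{definition}

The bound on $b\,h(x,\cdot)$ may depend on $x$ in any way. A composition of dressings is a dressing, as one sees by multiplying the functions $b$. A change of the tangent or normal frame is absorbed in $h$, and a change of base point in $g$.

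\begin{example}
In the action of \cite{b4}, the loops $g$ and $h(x,\cdot)$ extend holomorphically to the exterior of the unit disc, including $\infty$. So one can take $b=1$.
\end{example}

\begin{example}
Dressing by a rational loop $g$ is the loop group form of the B\"acklund transformation \cite{tu}. Here $h(x,\cdot)=F'(x)^{-1}g^{-1}F(x)$ is rational and regular at $\infty$. Its poles in $\cc^*$ are those of $g^{-1}$, with the same orders. Let $\lambda_1,\dots,\lambda_l$ be the poles in the closure of $D$, repeated according to their order. Then one can take $b=\prod_j(\lambda-\lambda_j)/(\lambda+1)$.
\end{example}

%*****************************
\section{The ideal boundary}\label{boundary}

\subsection{Complete spacelike submanifolds}
For a map $f:M\to H^{m+k}_k$, define its \emph{ideal boundary} to be the cone
\[
\Lambda(f)=\{\lim t_jf(x_j)\ :\ x_j\in M,\ t_j>0,\ t_j\to0\}\subset V.
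\]
Write $f=(v,w)\in\real^m\oplus\real^{k+1}$, and put
\[
\ell=|w|=\sqrt{1+|v|^2},\qquad p=(v,1)/\ell,\qquad \phi=w/\ell .
\]
Then $p$ takes values in the open hemisphere $S^m_+$, and $\phi$ takes values in $S^k$. We identify the boundary of $S^m_+$ with the unit sphere $S^{m-1}\subset\real^m$, and write $d$ for spherical distance.

The following lemma is well known in pseudo-Riemannian geometry (see \cite{mess}, \cite{ctt}, \cite{sst}). We include the short proof.

\begin{lemma}\label{graph}
Let $f:M\to H^{m+k}_k$ be an immersion of a connected $m$-manifold whose induced metric is positive definite and complete. Then:
\begin{enumerate}
\item $p:M\to S^m_+$ is a diffeomorphism, and $\phi=\varphi\circ p$ for a $1$-Lipschitz map $\varphi$ from the closed hemisphere to $S^k$.
\item $\Lambda(f)=\{(tu,t\varphi(u)): u\in S^{m-1},\ t\ge0\}$.
\item If $v(o)=0$, then $|v(x)|\ge\sinh\textup{dist}(o,x)$, for the distance of the induced metric.
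\end{enumerate}
\end{lemma}

\begin{proof}
We have $|\dd v|^2=\dd\ell^2+\ell^2|\dd p|^2$ and $|\dd w|^2=\dd\ell^2+\ell^2|\dd\phi|^2$. So the induced metric is
\begin{equation}\label{metric}
\ell^2\left(|\dd p|^2-|\dd\phi|^2\right)\ \le\ |\dd v|^2-\dd\ell^2\ \le\ |\dd v|^2 .
\end{equation}
Hence $v$ pulls the Euclidean metric back to a complete metric. It is therefore a covering of $\real^m$, and so a diffeomorphism. The same then holds for $p$.

Positivity in (\ref{metric}) gives $\|\dd\varphi\|<1$. As the hemisphere is convex, $\varphi$ is $1$-Lipschitz and extends to the closure. This proves (1), and (2) follows because $f/\ell=(v/\ell,\varphi(p))$.

The middle term of (\ref{metric}) is the hyperbolic metric on $\real^m$, in which the distance from $0$ to $v$ is $\textup{arsinh}\,|v|$. This proves (3).
\end{proof}

For $u,u'\in S^{m-1}$, the Lipschitz property gives
\begin{equation}\label{achronal}
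\ip{(u,\varphi(u))}{(u',\varphi(u'))}=\cos d(u,u')-\cos d(\varphi(u),\varphi(u'))\le0 .
\end{equation}
Equality holds exactly when $\varphi$ preserves the distance between $u$ and $u'$.

\subsection{Joins}
One quadratic equation is enough to force the ideal boundary to be a join.

\begin{lemma}\label{join}
Let $f$ be as in Lemma \ref{graph}. Suppose that $\Pi$ is a splitting with $\ip{\Pi\xi}{\xi}=0$ for all $\xi\in\Lambda(f)$. Then $\varphi(S^{m-1})$ has diameter at least $\pi/3$.
\end{lemma}

\begin{proof}
Let $V_1$ and $V_2$ be the image and kernel of $\Pi$. Put $\Lambda=\Lambda(f)$ and $\Lambda_i=\Lambda\cap V_i$. We first show that
\begin{equation}\label{sum}
\Lambda=\Lambda_1+\Lambda_2,\qquad \Lambda_1\ne0,\qquad \Lambda_2\ne0 .
\end{equation}
Choose orthonormal bases of $V_1$ and $V_2$. They give coordinates $(y_1,y_2,z_1,z_2)$ on $V$ in which the form on $V_i$ is $|y_i|^2-|z_i|^2$. Here $y=(y_1,y_2)\in\real^m$, and each $y_i$ has at least one component.

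Lemma \ref{graph} and (\ref{achronal}) also hold in these coordinates. So $\Lambda$ is the graph of a map $z(y)$, defined on all of $\real^m$, which satisfies
\begin{equation}\label{mono}
y\cdot y'\le z(y)\cdot z(y').
\end{equation}
All vectors of $\Lambda$ are null. By the hypothesis, so are their components in $V_1$ and $V_2$. Thus $|z_i(y)|=|y_i|$, and in particular $z_2(y_1,0)=0$. Taking $y'=(y_1,0)$ in (\ref{mono}) gives
\[
|y_1|^2\le z_1(y)\cdot z_1(y_1,0).
\]
Both vectors on the right have length $|y_1|$, so they are equal. In the same way $z_1(0,y_2)=0$ and $z_2(y)=z_2(0,y_2)$. Therefore $z(y)=z(y_1,0)+z(0,y_2)$, which proves (\ref{sum}).

Now let $\xi=\xi_1+\xi_2$ and $\eta=\eta_1+\eta_2$ be non-zero vectors in $\Lambda$. They can be connected, in at most three steps, by non-zero vectors of $\Lambda$, each orthogonal to the next. If $\xi_1\ne0$ and $\eta_2\ne0$, use $\xi,\xi_1,\eta_2,\eta$. The case $\xi_2\ne0$, $\eta_1\ne0$ is symmetric. In the remaining case $\xi$ and $\eta$ lie in the same $\Lambda_i$, and we pass through any non-zero vector of the other one.

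Return to the standard coordinates, and choose $\xi$ and $\eta$ over antipodal points of $S^{m-1}$. One of the steps joins vectors over points $u,u'$ with $d(u,u')\ge\pi/3$. By the equality case of (\ref{achronal}), $d(\varphi(u),\varphi(u'))\ge\pi/3$.
\end{proof}

\subsection{Dependence on the spectral parameter}
Suppose that $F$ is the extended frame of an immersion of $H^m$. For real $\lambda>0$ the map $f^\lambda$ induces a constant multiple of the hyperbolic metric, so Lemma \ref{graph} applies. Write $p_\lambda$, $\phi_\lambda$ and $\varphi_\lambda$ for the corresponding maps.

\begin{theorem}\label{nojoin}
Let $F$ be the extended frame of an isometric immersion $H^m\to Q^{m+k}_\kappa$ with flat normal bundle. As $\lambda\to1$, the maps $\varphi_\lambda$ converge uniformly to a constant on the closed hemisphere. Consequently there is $\lambda_0>1$ such that, for $1<\lambda<\lambda_0$, no splitting $\Pi$ satisfies $\ip{\Pi\xi}\xi=0$ for all $\xi\in\Lambda(f^\lambda)$.
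\end{theorem}

\begin{proof}
At $\lambda=1$ we have $\delta=0$. So the last $k$ components of $f^1$ vanish, and $\phi_1$ is the constant $E$.

Let $\varepsilon>0$. Since $p_1$ maps onto $S^m_+$, there is a finite set $X\subset H^m$ such that $p_1(X)$ is $\varepsilon$-dense in the closed hemisphere. For $\lambda$ close to $1$, the set $p_\lambda(X)$ is $2\varepsilon$-dense, and $\phi_\lambda(X)$ lies within $\varepsilon$ of $E$. As $\varphi_\lambda$ is $1$-Lipschitz, all its values then lie within $3\varepsilon$ of $E$.

This proves the first statement. The second follows from Lemma \ref{join}.
\end{proof}

\begin{remark}
The convergence $F_\lambda\to F_1$ is only known to be uniform on compact sets. It is the Lipschitz bound, which does not depend on the second fundamental form, that carries this information to infinity.
\end{remark}

%*****************************
\section{Dressing orbits}\label{orbits}

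Throughout this section $F$ is the extended frame of an isometric immersion $H^m\to Q^{m+k}_\kappa$ with flat normal bundle, and $r(x)$ is the hyperbolic distance from $o$ to $x$. The boundary of $D$ consists of imaginary and unitary numbers. The next lemma compares the growth of $f^\lambda$ there with its growth for real $\lambda$.

\begin{lemma}\label{growth}
\begin{enumerate}
\item If $\lambda\in\partial D$, then $|f^\lambda(x)|\le e^{r(x)}$.
\item If $\lambda>1$, then $\alpha>1$ and $|f^\lambda(x)|\ge\sinh(\alpha\, r(x))$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\lambda$ is imaginary, so are $\alpha$ and $\delta$. Then $A_\lambda$ is skew-Hermitian and $F_\lambda$ is unitary.

If $|\lambda|=1$, then $\delta$ is imaginary and $\alpha\in[-1,1]$. The Hermitian part of $A_\lambda$ consists of the blocks $\alpha\theta$ and $\alpha\theta^t$, and has norm $|\alpha|\le1$ on a unit tangent vector. Gronwall's inequality along the geodesic from $o$ to $x$ gives $\|F_\lambda(x)\|\le e^{r(x)}$. This proves (1).

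Part (2) is Lemma \ref{graph}(3), since $f^\lambda(o)=E$ and the induced distance is $\alpha r$.
\end{proof}

Theorem \ref{main} is a consequence of the following result, in which no seed appears.

\begin{theorem}\label{killing}
There is no meromorphic matrix function $\Pi(\lambda)$ on $D$ with both of the following properties:
\begin{enumerate}
\item $\Pi(\lambda)$ is a splitting for all real $\lambda>1$ outside a discrete subset of $(1,\infty)$.
\item There is a holomorphic function $c\not\equiv0$ on $D$ such that, for each $x\in H^m$, the function
\[
\lambda\mapsto c(\lambda)\,F_\lambda(x)^{-1}\,\Pi(\lambda)\,F_\lambda(x)
\]
is bounded on $D$.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose that $\Pi$ exists. Taking $x=o$ in (2) shows that $\|c\,\Pi\|\le C$ on $D$, for some constant $C$. Fix $x$, and consider
\[
q_x(\lambda)=c(\lambda)\ip{\Pi(\lambda)f^\lambda(x)}{f^\lambda(x)}
=\ip{c(\lambda)F_\lambda(x)^{-1}\Pi(\lambda)F_\lambda(x)E}{E}.
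\]
The second expression shows that $q_x$ is a bounded holomorphic function on $D$. By the first expression and Lemma \ref{growth}(1), the upper limit of $|q_x|$ at each finite point of $\partial D$ is at most $Ce^{2r(x)}$. The Phragm\'en--Lindel\"of principle for bounded functions therefore gives
\begin{equation}\label{pl}
|q_x(\lambda)|\le Ce^{2r(x)}\qquad\text{for all }\lambda\in D,\ x\in H^m,
\end{equation}
with $C$ independent of $x$.

Let $\lambda_0$ be as in Theorem \ref{nojoin}. Choose $\lambda\in(1,\lambda_0)$ such that $c(\lambda)\ne0$ and $\Pi(\lambda)$ is a splitting. By (\ref{pl}) and Lemma \ref{growth}(2),
\[
\frac{|\ip{\Pi(\lambda)f^\lambda(x)}{f^\lambda(x)}|}{|f^\lambda(x)|^2}
\le\frac{C\,e^{2r(x)}}{|c(\lambda)|\,\sinh^2(\alpha\,r(x))}.
\]
Because $\alpha>1$, the right hand side tends to zero as $r(x)\to\infty$.

A non-zero vector of $\Lambda(f^\lambda)$ is a multiple of a limit of $f^\lambda(x_j)/|f^\lambda(x_j)|$ with $r(x_j)\to\infty$. Hence $\ip{\Pi(\lambda)\xi}{\xi}=0$ for all $\xi\in\Lambda(f^\lambda)$. This contradicts Theorem \ref{nojoin}.
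\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $F=gF'h$ as in Definition \ref{dressing}, where $F'$ commutes with the splitting $\Pi_0$. Put $\Pi=g\,\Pi_0\,g^{-1}$. At a real $\lambda$ which is not a pole, $g(\lambda)$ is a real isometry of $V$, so $\Pi(\lambda)$ is a splitting. Moreover
\[
F^{-1}\Pi F=h^{-1}\Pi_0h=Jh^tJ\,\Pi_0\,h .
\]
Thus $b^2F^{-1}\Pi F$ is bounded on $D$ for each $x$. This contradicts Theorem \ref{killing}, with $c=b^2$.
\end{proof}

\begin{remark}
The theorem also applies to parts of a solution. If $F$ is a dressing of a reducible frame, then $\theta^t\theta$ is not a complete Riemannian metric on any non-empty open subset of its domain. To see this, pull both frames back to the universal cover of a component of such a subset.
\end{remark}

%*****************************
\section{Two examples}\label{examples}

Take $\kappa=0$. An immersion of the kind considered here has principal normals $\eta_1,\dots,\eta_m$, and principal coordinates $x_1,\dots,x_m$ in which the metric is
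\begin{equation}\label{net}
\sum_i a_i^2\,\dd x_i^2,\qquad a_i=(1+|\eta_i|^2)^{-1/2},\qquad \sum_ia_i^2\le1 .
\end{equation}
Equality holds in the last formula when $k=m-1$. For an immersion of $H^m$, the map $x$ is a diffeomorphism onto $\real^m$ (see \cite{moore}, \cite{nik}, \cite{dov}). The results of \cite{nik} and \cite{dov} rest on these coordinates.

\subsection{Bounded orthogonal coordinates}
One might hope to prove the conjecture by showing that $H^m$ has no such coordinates. However, it does.

\begin{proposition}
For every $m\ge2$ there is a diffeomorphism $x:H^m\to\real^m$ in which the hyperbolic metric is $\sum a_i^2\dd x_i^2$, with $\sum a_i^2\le1$.
\end{proposition}

\begin{proof}
Use the half-space model, with metric $y^{-2}(\dd y^2+\dd q_2^2+\dots+\dd q_m^2)$. For each integer $j\ge0$, divide the interval $(2^{-j-1},2^{-j})$ into $m-1$ open subintervals $I_{j2},\dots,I_{jm}$. Choose smooth functions $\psi_{ji}\ge0$, with compact support in $I_{ji}$ and integral $\log2$. Choose also smooth, compactly supported functions $\chi_j\ge0$ which equal $1$ on $[-j-1,j+1]$. On the strip $I_{ji}\times\real$ in the $(y,q_i)$-plane put
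\[
\nu=\psi_{ji}(y)\,\chi_j(q_i)\,q_i .
\]
The curves $\dd q_i/\dd y=\nu$ cross the strip from one side to the other. Their orthogonal trajectories $\dd y/\dd q_i=-\nu$ are graphs over the whole $q_i$-axis. Each curve of one family meets each curve of the other exactly once.

In the slab $y\in I_{ji}$ use these two families, together with the coordinate lines of the other variables $q_l$. Outside the slabs use the Cartesian coordinate lines. This defines a smooth orthogonal net on $H^m$.

Let $u_i$ be the value of $q_i$ reached by following the first family up to $y=1$. In the slab $y\in I_{ji}$, let $t$ be the value of $y$ reached by following the second family to $q_i=-\infty$, and elsewhere let $t=y$. Then $(t,u_2,\dots,u_m)$ are orthogonal coordinates on $H^m$, with range $(0,\infty)\times\real^{m-1}$.

A compact interval of values of $t$ involves only finitely many strips, and on each of them $\nu$ has compact support. So the hyperbolic length of $\partial/\partial t$ is bounded by a continuous function of $t$ alone.

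The length of $\partial/\partial u_i$ is at most $y^{-1}\partial q_i/\partial u_i$, where the derivative is taken at fixed $y$. This quantity depends only on $y$ and $u_i$. Suppose that $|u_i|\le j+1$. Then it is bounded for $y\ge2^{-j}$. Along the first family, $|q_i|$ does not increase as $y$ decreases. So below the level $2^{-j}$ all the cut-off functions equal $1$ along the curve. There $\partial q_i/\partial u_i$ does not increase, and is halved across each dyadic interval of $y$. Thus the length of $\partial/\partial u_i$ is bounded by a continuous function of $u_i$ alone.

Finally, reparametrise each coordinate separately. We use diffeomorphisms onto $\real$ whose derivatives exceed $\sqrt m$ times these bounds.
\end{proof}

\subsection{Global regular solutions}
For $m=2$ and $k=1$, Hilbert's argument excludes every solution on the whole $x$-plane with $a_1,a_2>0$, whether or not its metric is complete. This stronger statement fails in higher codimension.

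\begin{example}
Write the hyperbolic metric as $\dd s^2+e^{2s}\sum_{i\ge2}\dd q_i^2$. Fix $L>0$, and choose $\varepsilon>0$ with $(m-1)\varepsilon^2e^{2L}<1$. Let $\gamma_i:(-L,L)\to\real^3$, for $2\le i\le m$, be unit speed curves on the sphere of radius $\varepsilon$ about the origin. Let $\gamma_1:(-L,L)\to\real^2$ be a curve with
\[
|\gamma_1'(s)|^2=1-(m-1)\varepsilon^2e^{2s}.
\]
Choose all these curves so that $\int|\gamma_i''|$ diverges at both ends of the interval. Then
\[
f=\bigl(\gamma_1(s),\,e^s\gamma_2(q_2),\dots,e^s\gamma_m(q_m)\bigr)
\]
is an isometric immersion of the cube $(-L,L)^m$ into $\real^{3m-1}$. Its mixed second derivatives are tangential, so the normal bundle is flat.

One computes $|\eta_1|=|f_{ss}|\ge|\gamma_1''|$, and $1+|\eta_i|^2=e^{-2s}|\gamma_i''|^2$ for $i\ge2$. By (\ref{net}),
\[
\frac{\dd x_1}{\dd s}\ge|\gamma_1''(s)|,\qquad \frac{\dd x_i}{\dd q_i}=|\gamma_i''(q_i)| .
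\]
So the principal coordinates map the cube onto $\real^m$. We obtain a solution on the whole of $\real^m$ with every $a_i$ positive. For large $L$ it contains a hyperbolic ball of any prescribed radius.
\end{example}

A proof of the strong conjecture must therefore use both the completeness of the metric and more of the structure equations than (\ref{net}). Theorem \ref{nojoin} uses both, and holds for every immersion of $H^m$ with flat normal bundle. What is missing in general is an independent description of the ideal boundary, which Section \ref{orbits} provides only for dressing orbits of reducible frames.

\end{document}
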